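\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pf}{\noindent{\bf Proof:} }
\newcommand{\Pfof}[1]{\noindent{\bf Proof of #1:} }

\begin{document}

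\title{Non-trapping resolvent estimates for Schr\"odinger operators with power singularities.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $-h^2\Delta+V$ in $\R^d$, where $V$ is long-range and has finitely many singularities, the attractive ones behaving like $-Z|x-s|^{-\alpha}$ with $0<\alpha<2$. We prove that the resolvent is $O(h^{-1})$ at positive energies if and only if the classical motion is non-trapping, in two situations: in the plane for all exponents, and in every dimension $d\geq2$ for the exponents $\alpha=2-2/k$, which include the Coulomb case. With attractive singularities, this equivalence was known for $d=3$ and $\alpha=1$. The estimate carries the optimal weight at each attractive singularity, and we determine when it holds in the homogeneous Besov space. For the other exponents in dimension $d\geq3$, we give a necessary condition and a sufficient one.

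\vspace{2mm}
\noindent{\bf Keywords:} semiclassical resolvent estimates, singular potentials, collisions, diffraction, semiclassical measures.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction.}

For a smooth long-range potential, the semiclassical resolvent is $O(h^{-1})$ at positive energies exactly when no classical trajectory is trapped (cf. \cite{rt,gm,w}). This bound is a basic tool of semiclassical scattering theory. An attractive singularity obstructs the usual proofs, since trajectories reach it in finite time and with infinite momentum.

Castella, Jecko and Knauf \cite{cjk} extended the equivalence to Coulomb singularities. If one of these is attractive, their theorem requires $d=3$, because it rests on the Kustaanheimo--Stiefel transform and on the propagation results of \cite{gk}. They expected the result to hold for $d=2$, and they left open the estimate in the homogeneous Besov space, which was obtained in \cite{cj} for potentials without singularities. Propagation of semiclassical measures through a Coulomb collision is treated in \cite{ke} for $d=3$, and in \cite{lo} for eigenfunctions of the exact Coulomb operator with $d\geq3$. Without dynamical assumptions, exponentially large bounds are known for singular potentials \cite{ob,sh}.

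We settle both questions of \cite{cjk}, and we remove the restriction on the dimension. No regularizing transform is used, so that other powers of the distance can be treated too. We first describe the setting.

\subsection{The Schr\"odinger operators.}

Let $d\geq2$, let $\cS\subset\R^d$ be finite, and set $\hat M=\R^d\setminus\cS$. We take $V\in C^\infty(\hat M;\R)$ such that, for some $\delta>0$ and all multi-indices $\gamma$,
\begin{equation}\label{decay}
\partial^\gamma V(x)=O(|x|^{-\delta-|\gamma|})\quad\text{as }|x|\to\infty .
\end{equation}
Each $s\in\cS$ is either {\em repulsive}, meaning that $V(x)\to+\infty$ as $x\to s$, or {\em attractive}, meaning that near $s$
\begin{equation}\label{sing}
V(x)=-\frac{Z_s}{|x-s|^{\alpha_s}}+W_s(x),\qquad \partial^\gamma W_s(x)=O(|x-s|^{\delta-\alpha_s-|\gamma|}),
\end{equation}
with $Z_s>0$ and $0<\alpha_s<2$. We may assume that $\delta\leq1/2$ and $\delta\leq\alpha_s$, so that $W_s$ can absorb constants. We set
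\[\beta_s=1-\alpha_s/2,\qquad \Theta_s=\pi/\beta_s .\]
We call $s$ {\em regularizable} if $1/\beta_s$ is an integer $k$, that is, $\alpha_s=2-2/k$. These exponents were singled out by McGehee \cite{mcg}; see also \cite{kn}. The potentials of \cite{cjk} satisfy our assumptions with $k=2$.

Let $B_R(s)$ be the open ball of centre $s$ and radius $R$, and $B_R=B_R(0)$. We write $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$, and omit $\Omega=\R^d$. The inequalities of Sobolev and H\"older give
\begin{equation}\label{hardy}
\bigl\||x|^{-\sigma}U\bigr\|_{B_1}\leq C_\sigma\|U\|_{H^1(B_1)}\qquad(0\leq\sigma<1).
\end{equation}
Hence the form $\int|h\nabla u|^2+V|u|^2$ is closed and bounded below on $\{u\in H^1;\ V_+^{1/2}u\in L^2\}$. We denote by $P=P(h)$ the associated self-adjoint operator and set $R(z;h)=(P(h)-z)^{-1}$.

\subsection{The function spaces.}

With $c_j=\{2^{j-1}<|x|\leq2^j\}$, the Besov space $\rB$ and its homogeneous version $\dot\rB$ have the norms
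\[\|f\|_\rB=\|f\|_{B_1}+\sum_{j\geq1}2^{j/2}\|f\|_{c_j},\qquad\|f\|_{\dot\rB}=\sum_{j\in\mathbb Z}2^{j/2}\|f\|_{c_j}.\]
The dual norms are equivalent to $\sup R^{-1/2}\|u\|_{B_R}$, taken over $R\geq1$ for $\rB^\ast$ and over $R>0$ for $\dot\rB^\ast$.

We also need norms adapted to the singularities. Fix a finite set $\cC\supset\cS$ of {\em centres}. If $s\in\cC$ is not an attractive singularity, put $\alpha_s=0$ and $\beta_s=1$. Define
\begin{align*}
\|u\|_Y&=\sup_{R\geq1}R^{-1/2}\|u\|_{B_R}+\sum_{s\in\cC}\ \sup_{R\leq1}R^{-1/2-\alpha_s/4}\|u\|_{B_R(s)},\\
\|f\|_X&=\sup\Bigl\{\int|fu|\,;\ \|u\|_Y\leq1\Bigr\}.
\end{align*}
By \eqref{hardy}, $\|u\|_Y$ is finite for $u\in H^1$. We have $\|u\|_{\rB^\ast}\leq C\|u\|_Y$ and $\|f\|_X\leq C\|f\|_\rB$. If $0\in\cC$, the same holds with $\dot\rB^\ast$ and $\dot\rB$. Operator norms such as $\|R(z;h)\|_{X,Y}$ are computed on functions $f\in L^2$.

\subsection{The non-trapping condition.}

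A {\em trajectory} is an integral curve in $T^\ast\hat M$ of the Hamilton field $H_p$ of $p=|\xi|^2+V$. We show in Subsection~\ref{flow} that a trajectory can only cease to exist through a {\em collision} with an attractive singularity $s$. The vector $(x-s)/|x-s|$ then has a limit in $\Sp$, called the {\em direction} of the trajectory at $s$. Two directions are {\em related} if they form a pair in
\[\cR_s=\{(\omega_-,\omega_+)\in\Sp\times\Sp;\ \omega_-\cdot\omega_+=\cos\Theta_s\}.\]
A {\em broken trajectory} is a succession of trajectories of the same energy, each of which leaves the singularity where the previous one ends, in a related direction. If $1/\beta_s=k$, the relation reads $\omega_+=(-1)^k\omega_-$. For $k=2$ this is the backscattering of \cite{cjk}. A {\em link} is a trajectory which both starts and ends in a collision. We consider three properties of an energy $\lambda>0$.
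\begin{itemize}
\item $p$ is {\em non-trapping} at $\lambda$ if no broken trajectory of energy $\lambda$ is defined and bounded in $x$ for all $t\geq0$.
\item $p$ has {\em uniform escape} at $\lambda$ if, for each $R$, there is a $T$ such that no (unbroken) trajectory of energy $\lambda$ stays over $B_R$ during a time interval of length $T$.
\item $p$ is {\em non-focusing} at $\lambda$ if, at each attractive singularity which is not regularizable, the directions of the links of energy $\lambda$ form a null set in $\Sp$.
\end{itemize}
By \eqref{decay}, $|x(t)|^2$ is uniformly convex when $|x|$ is large. So a motion which is unbounded for $t\geq0$ tends to infinity. In view of time reversal, the first property is that of \cite{cjk} when the latter is defined. The third resembles the condition on loop directions in \cite{sz}.

\subsection{Survey.}

Let $I_0\subset\,]0;+\infty[$ be an open interval. We assume that $V(s)\notin I_0$ for $s\in\cC\setminus\cS$, which is no restriction if $\cC=\cS$.

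\begin{theorem}\label{main}
Let $V$ be as above. Assume that $d=2$, or that all attractive singularities are regularizable. Then the following are equivalent.
\begin{enumerate}
\item $p$ is non-trapping at every $\lambda\in I_0$.
\item $p$ has uniform escape at every $\lambda\in I_0$.
\item For each compact interval $I\subset I_0$ there are $C,h_0>0$ such that
\[\|R(z;h)\|_{\rB,\rB^\ast}\leq Ch^{-1}\qquad(h\leq h_0,\ \re z\in I,\ \im z\neq0).\]
\item For each compact interval $I\subset I_0$ there are $C,h_0>0$ such that
\[\|R(z;h)\|_{X,Y}\leq Ch^{-1}\qquad(h\leq h_0,\ \re z\in I,\ 0<|\im z|\leq1).\]
\end{enumerate}
\end{theorem}

In particular, the theorem of \cite{cjk} holds in all dimensions $d\geq2$. The exponent $1/2+\alpha_s/4$ in the norm of $Y$ cannot be increased (Remark~\ref{optimal}). The homogeneous estimate turns out to need one more condition.

\begin{corollary}\label{homog}
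Under the assumptions of Theorem~\ref{main}, property 4 holds with $\dot\rB,\dot\rB^\ast$ in place of $X,Y$ if and only if $p$ is non-trapping on $I_0$ and either $0\in\cS$ or $V(0)\notin I_0$.
\end{corollary}

For $d\geq3$ and arbitrary exponents we do not obtain an equivalence, but we prove the following.

\begin{theorem}\label{general}
For all $d\geq2$ and all exponents in $]0;2[$, we have $4\Rightarrow3\Rightarrow2$. If $p$ is non-focusing at every $\lambda\in I_0$, then $1\Rightarrow4$.
\end{theorem}

The implication $4\Rightarrow3$ is immediate, since $\|R(z;h)\|\leq1$ for $|\im z|\geq1$. As in \cite{cjk}, we prove $3\Rightarrow2$ with the coherent states of \cite{w}, and $1\Rightarrow4$ with the contradiction argument of \cite{b,je}. The a priori bounds use multipliers in the manner of \cite{pv}.

There are two new ingredients. Theorem~\ref{transmission} describes how a semiclassical measure crosses an attractive singularity. One part follows broken trajectories, and the rest is diffracted and has a density on $\Sp$. For regularizable singularities, the whole measure follows the regularized flow. This extends the reflection law found in \cite{lo} for the exact Coulomb operator to general potentials. The second ingredient, Proposition~\ref{nonet}, is topological. Combined with a uniqueness theorem for Hardy spaces, it shows that in the plane diffraction cannot trap mass unless some trajectory is trapped.

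The Jacobi metric $(\lambda-V)dx^2$ has a conic point at each attractive singularity, so our problem is close to diffraction by cones \cite{ct,mw}. Broken trajectories correspond to the geometric geodesics of that theory. Baskin and Wunsch \cite{bw} proved a non-trapping estimate on conic manifolds, assuming that no three cone points are collinear and no two are conjugate. Our separation of a semiclassical region from an exactly solvable core follows the scheme of Hintz \cite{hi}. Semiclassical measures were applied to inverse square poles in \cite{du}. We use none of these results directly.

\section{Preliminaries.}

\subsection{Semiclassical calculus.}\label{calculus}

We denote by $b^w_h$ the Weyl quantization of $b\in C_0^\infty(T^\ast\R^d)$. We use the composition formula, Egorov's theorem, and the sharp G\aa rding inequality: if $b\leq0$ then $b^w_h\leq Ch$. We refer to \cite{zw} for these and for the following facts.

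Let $\cO\subset\hat M$ be open, $h_n\to0$, $\lambda_n\to\lambda$. Let $(u_n)$ be bounded in $L^2_{\rm loc}(\cO)$, with $(P(h_n)-\lambda_n)u_n=o(h_n)$ in that space. A subsequence has a semiclassical measure $\mu$ on $T^\ast\cO$. This measure is carried by $p^{-1}(\lambda)$ and is invariant under the local flow of $H_p$. As $h_n\nabla u_n$ is locally bounded in $L^2$, the measures $|u_n|^2dx$ converge vaguely on $\cO$ to the projection of $\mu$.

\subsection{The flow near an attractive singularity.}\label{flow}

We place the singularity at $0$, drop the index $s$, and fix an energy $\lambda\in\R$. Let $r=|x|$, $\omega=x/r$, $v=\xi/|\xi|$. Along a trajectory, $|\xi|^2=Zr^{-\alpha}(1+O(r^\delta))$ and
\[\frac{d^2}{dt^2}r^2=8|\xi|^2-4x\cdot\nabla V=8\beta Zr^{-\alpha}\bigl(1+O(r^\delta)\bigr).\]
Let $r_0$ be small. An {\em arc} is a maximal piece of trajectory in $\{0<r<r_0\}$. On an arc, $r^2$ is strictly convex, and its second derivative is at least $cR^{-\alpha}$ where $r\leq R$. So the time spent in $\{r\leq R\}$ is $O(R^{1+\alpha/2})$. Summing over dyadic shells, we get
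\begin{equation}\label{time}
\int_{\{r\leq R\}}r^{\sigma-1-\alpha/2}\,dt\leq C_\sigma R^\sigma\qquad(\sigma>0).
\end{equation}
By convexity there are three kinds of arcs. A {\em passing} arc has an entry point and an exit point on $\{r=r_0\}$. An {\em incoming} arc has an entry point and ends in a collision. An {\em outgoing} arc is the time reverse of an incoming one. At entry and exit points, $\dot r\neq0$.

The speed is bounded away from the attractive singularities, so crossing the shell $r_0/2<r<r_0$ takes a time bounded below. Hence a trajectory of finite lifetime ends with an incoming arc, and the durations of the links are bounded below.

\begin{lemma}\label{direction}
Each outgoing arc has a direction $\omega_0\in\Sp$, and $\omega,v=\omega_0+O(r^\delta)$ along it. Each $\omega_0$ is the direction of exactly one outgoing arc, whose exit point is a Lipschitz function of $\omega_0$. The same holds for incoming arcs, with $-v$ in place of $v$.
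\end{lemma}

\Pf On an outgoing arc, $L=x\wedge\xi$ tends to $0$ at the collision, and $\dot L=O(r^{\delta-\alpha})$. By \eqref{time}, $L=O(r^{\beta+\delta})$. Write $\xi=r^{-\alpha/2}(Q\omega+\eta)$ with $\eta\perp\omega$. Then $\eta=O(r^\delta)$ and $Q=(r^\alpha(\lambda-V)-|\eta|^2)^{1/2}=\sqrt Z+O(r^\delta)$. With $r$ as the variable, Hamilton's equations become
\[r\omega'=\eta/Q,\qquad r\eta'+\beta\eta=(G-|\eta|^2\omega)/Q,\qquad G=-\tfrac12r^{1+\alpha}\nabla_\perp W,\]
where $\nabla_\perp$ is the part of the gradient orthogonal to $\omega$. Both $G$ and $\partial_\omega G$ are $O(r^\delta)$. So $\omega$ has a limit $\omega_0$, the stated estimates hold, and
\[\omega(r)=\omega_0+\int_0^r\frac{\eta}{Q}\,\frac{d\varrho}\varrho,\qquad
\eta(r)=r^{-\beta}\int_0^r\varrho^{\beta-1}\,\frac{G-|\eta|^2\omega/|\omega|^2}{Q}\,d\varrho .\]
We extend $G$ and $Q$ off the sphere as functions of $\omega/|\omega|$. Consider the continuous pairs $(\omega,\eta)$ on $]0;r_0]$ with $|\omega-\omega_0|\leq1/2$ and $|\eta|\leq r^{\delta/2}$, with the norm $\sup|\omega|+\sup r^{-\delta/2}|\eta|$. The right-hand sides map this set into itself with Lipschitz constant $O(r_0^{\delta/2})$. For small $r_0$ there is thus a unique fixed point, and it is Lipschitz in $\omega_0$. It satisfies $r(\omega\cdot\eta)'=-\beta\,\omega\cdot\eta$. Being bounded, $\omega\cdot\eta$ vanishes, and then $|\omega|=1$. So the fixed point is an outgoing arc. \qed

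\medskip
Let $\theta\in[0;\pi]$ be the angle between $\omega$ and $v$. Define a vector field $\cX$ on $\Sp\times\Sp$ by
\[\cX\omega=2(v-\omega\cos\theta),\qquad\cX v=-\alpha(\omega-v\cos\theta).\]
For a smooth function $a$, we have along the arcs
\begin{equation}\label{model}
\frac d{dt}a(\omega,v)=\frac{|\xi|}r\bigl(\cX a+O(r^\delta)\bigr).
\end{equation}
There is no remainder for the model $p_0=|\xi|^2-Zr^{-\alpha}$ at energy $0$. The flow of $\cX$ preserves the plane spanned by $\omega$ and $v$. In that plane, the polar angle $\phi$ of $\omega$, oriented towards $v$, satisfies
\begin{equation}\label{angles}
\cX\phi=2\sin\theta,\qquad\cX\theta=-2\beta\sin\theta .
\end{equation}
We call a pair $b_\pm\in C^\infty(\Sp;\R)$ {\em ordered} if $b_+(\omega_+)\leq b_-(\omega_-)$ for all $(\omega_-,\omega_+)\in\cR$.

\begin{lemma}\label{test}
For each ordered pair there is a real $a\in C^\infty(\Sp\times\Sp)$ such that $a(\omega,\pm\omega)=b_\pm(\omega)$ and $\cX a\leq0$.
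\end{lemma}

\Pf Set
\[\Omega_+(\omega,v)=\cos(\theta/\beta)\,\omega+\frac{\sin(\theta/\beta)}{\sin\theta}(v-\omega\cos\theta),\qquad\Omega_-(\omega,v)=\Omega_+(\omega,-v).\]
The coefficients are smooth functions of $\cos\theta\in\,]-1;1]$. So $\Omega_+$ is smooth for $\theta<\pi$, and $\Omega_-$ for $\theta>0$. These unit vectors have polar angles $\phi+\theta/\beta$ and $\phi+(\theta-\pi)/\beta$. They are therefore related, and $\cX\Omega_\pm=0$ by \eqref{angles}. Let $\kappa(\theta)$ be smooth and non-decreasing, equal to $0$ near $0$ and to $1$ near $\pi$. Then $a=\kappa\,b_-(\Omega_-)+(1-\kappa)\,b_+(\Omega_+)$ has the required values, and
\[\cX a=-2\beta\sin\theta\,\kappa'(\theta)\bigl(b_-(\Omega_-)-b_+(\Omega_+)\bigr)\leq0.\qed\]

\begin{lemma}\label{limit}
Let $\gamma_n$ be passing arcs whose entry points converge to that of the incoming arc of direction $\omega_-$. Along a subsequence, their exit points converge to that of an outgoing arc, whose direction $\omega_+$ is related to $\omega_-$. The durations converge to the sum of the two durations.

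If $d=2$, the polar angle on $\gamma_n\cap\{r\leq R\}$ changes between the two end points by $\pm\Theta+O(R^\delta)$, for $R$ small and $n$ large depending on $R$.
\end{lemma}

\Pf By continuous dependence on initial data, $\min_{\gamma_n}r\to0$. For the same reason, a limit of the exit points can only belong to an outgoing arc. The durations converge because the time spent in $\{r\leq R\}$ is uniformly small.

Take an ordered pair and $a$ as in Lemma~\ref{test}. By \eqref{model} and \eqref{time}, $a$ increases by at most $CR^\delta$ between the two points of $\gamma_n$ where $r=R$. Letting $n\to\infty$ and then $R\to0$, we get $b_+(\omega_+)\leq b_-(\omega_-)$. If $(\omega_-,\omega_+)\notin\cR$, this fails for the ordered pair in which $b_+$ and $1-b_-$ are narrow bumps of height $1$ at $\omega_+$ and $\omega_-$.

For $d=2$, take $\phi$ and the signed angle $\theta$ as continuous real functions on $\gamma_n$. By \eqref{time}, \eqref{model} and \eqref{angles}, $\phi+\theta/\beta$ varies by $O(R^\delta)$ in $\{r\leq R\}$. The function $\cos\theta$ vanishes exactly once. So Lemma~\ref{direction} shows that $\theta$ changes by $\pm\pi+O(R^\delta)$ for large $n$. \qed

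\begin{lemma}\label{null}
In $p^{-1}(\lambda)\cap\{\xi\neq0\}$, the points whose forward trajectory never collides are dense.
\end{lemma}

\Pf By Lemma~\ref{direction}, the other points lie in countably many Lipschitz images of subsets of $\R\times\Sp$, and $d<2d-1$. \qed

\subsection{A priori estimates.}

Let $I$ be a compact interval and $z=\lambda+i\varepsilon$, with $\lambda\in I$ and $|\varepsilon|\leq1$. For $u$ in the domain of $P$, we set
\[f=(P-z)u,\qquad D=\|f\|_X\|u\|_Y,\qquad F=h^{-1}D+h^{-2}\|f\|_X^2 .\]
The following estimates hold for small $h$ and involve no dynamical assumption.

\begin{proposition}\label{apriori}
{\rm(a)} Let $s\in\cC$, with $V(s)\notin I$ if $s\notin\cS$. Let $r_1$ be small and $K_s=\{r_1/2\leq|x-s|\leq3r_1\}$. Then
\[\sup_{R\leq r_1}R^{-1-\alpha_s/2}\|u\|^2_{B_R(s)}\leq C\bigl(F+\|u\|^2_{K_s}\bigr).\]
If $s$ is attractive, there is an $M\geq1$ such that the right-hand side also bounds
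\[e(R)=R^{-\beta_s}\int_{B_R(s)}|h\nabla u|^2+|x-s|^{-\alpha_s}|u|^2\qquad\text{for }(Mh)^{1/\beta_s}\leq R\leq r_1 .\]
{\rm(b)} If $I\subset\,]0;+\infty[$, there is an $R_1$ such that
\[\sup_{R\geq R_1}R^{-1}\|u\|^2_{B_R\setminus B_{R_1}}\leq C\bigl(F+h^2\|u\|_Y^2\bigr).\]
{\rm(c)} If $I\subset I_0$, there is a compact set $K\subset\hat M$ such that
\begin{equation}\label{reduction}
\|u\|_Y\leq C\bigl(h^{-1}\|f\|_X+\|u\|_K\bigr).
\end{equation}
\end{proposition}

\Pf $\bullet$ {\em Identities.} Testing the equation against $u$ gives $|\varepsilon|\,\|u\|^2\leq D$. If $\varphi$ is real, smooth, and bounded with its derivatives, testing against $\varphi u$ gives
\begin{equation}\label{id1}
\int\varphi\bigl(|h\nabla u|^2+(V-\lambda)|u|^2\bigr)=\frac{h^2}2\int\Delta\varphi\,|u|^2+\re\int\varphi f\bar u .
\end{equation}
Let $m,\psi$ be real radial functions such that $m\omega$ and $\psi$ are smooth, and put $\varphi=m'+(d-1)m/r-2\psi$. We multiply the equation by $2m\,\partial_r\bar u$, integrate the real part by parts, and add \eqref{id1}. This yields
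\begin{multline}\label{id2}
\int2(m'-\psi)|h\partial_ru|^2+2\Bigl(\frac mr-\psi\Bigr)|h\nabla_\perp u|^2+\bigl(2\psi(\lambda-V)-m\,\partial_rV\bigr)|u|^2\\
=\frac{h^2}2\int\Delta\varphi\,|u|^2+\re\int\varphi f\bar u+2\re\int(f+i\varepsilon u)\,m\,\partial_r\bar u .
\end{multline}
We use this with $m$ supported either near infinity or near one centre, placed at $0$. In the second case we first cut $m$ off in $B_\varrho$, before adding \eqref{id1}. Since $m=O(r)$, the error is $O(\int_{B_{2\varrho}}|\nabla u|^2+r^{-\alpha}|u|^2+|f|^2)$, which tends to $0$ with $\varrho$.

In both cases $m^2$, $m^2(V-\lambda)$ and $h^2\Delta(m^2)$ will be uniformly bounded. Then \eqref{id1} with $\varphi=m^2$ gives $\|mh\nabla u\|^2\leq C(\|u\|^2+D)$. So the last term of \eqref{id2} is at most
\begin{equation}\label{source}
Ch^{-1}\bigl(\|f\|_X\|mh\nabla u\|_Y+D\bigr).
\end{equation}

$\bullet$ {\em Proof of {\rm(a)}.} Let $s=0$. Let $\chi_1$ be a radial cutoff, equal to $1$ on $B_{r_1}$ and supported in $B_{2r_1}$.

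Suppose first that $s$ is repulsive, or that $s\notin\cS$ and $V(s)>\max I$. Then $V-\lambda\geq c>0$ on $B_{2r_1}$. With $U=\chi_1u$, \eqref{id1} gives $\|h\nabla U\|^2+\|U\|^2\leq C(D+h^2\|u\|_{K_s}^2)$. The one-dimensional trace inequality gives $R^{-1}\|U\|^2_{B_R}\leq4\|U\|\,\|\nabla U\|$, and the claim follows.

Otherwise $s$ is attractive, or $s\notin\cS$ and $V(s)<\min I$. In the latter case we set $Z=\lambda-V(s)$. In both cases,
\[\lambda-V=Zr^{-\alpha}+O(r^{\delta-\alpha}),\qquad r\partial_rV=\alpha Zr^{-\alpha}+O(r^{\delta-\alpha}).\]
Let $R_h=(Mh)^{1/\beta}$ and $\cE=\sup\{e(R);\ R_h\leq R\leq r_1\}$. Let $G$ be the integral of $|h\nabla u|^2+|u|^2$ over $\{r_1<r<2r_1\}$. By \eqref{id1}, $G\leq C(\|u\|_{K_s}^2+D)$. For $R_h\leq R\leq r_1$ we choose
\[w=(R^2+r^2)^{-\beta/2},\qquad\tau=\frac{\beta r^2}{R^2+r^2},\qquad m=\chi_1rw,\qquad\psi=\chi_1w\Bigl(1-\frac{\beta+\tau}2\Bigr).\]
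On $B_{r_1}$, the integrand on the left of \eqref{id2} equals
\[w(\beta-\tau)\bigl(|h\partial_ru|^2+Zr^{-\alpha}|u|^2\bigr)+w(\beta+\tau)|h\nabla_\perp u|^2+O(wr^{\delta-\alpha})|u|^2 .\]
The first two terms are non-negative, and their integral is at least $c\,e(R)$. On $B_{r_1}$ we also have $|\varphi|\leq Cw\leq Ch^{-1}$ and $|\Delta\varphi|\leq Cw/(R^2+r^2)$. Summing over the radii $\varrho=2^{-j}r_1\geq R$, we get
\[\int_{B_{r_1}}\bigl(wr^{\delta-\alpha}+h^2|\Delta\varphi|\bigr)|u|^2\leq C\sum_\varrho(\varrho^\delta+h^2\varrho^{-2\beta})\,e(\varrho)\leq C(r_1^\delta+M^{-2})\,\cE .\]
For $\varrho\leq r_1$, the bound $m\leq\min(rR^{-\beta},r^{1-\beta})$ gives $\varrho^{\beta-2}\|mh\nabla u\|^2_{B_\varrho}\leq e(\max(\varrho,R))$. As $2-\beta=1+\alpha/2$, it follows that $\|mh\nabla u\|_Y^2\leq C'(\cE+G)$. Therefore \eqref{id2} and \eqref{source} give
\[\cE\leq C(r_1^\delta+M^{-2})\,\cE+C'\bigl(G+h^{-1}D+h^{-1}\|f\|_X(\cE+G)^{1/2}\bigr),\]
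where $C$ does not depend on $r_1$ or $M$. For $r_1$ small and $M$ large, we obtain $\cE\leq C(F+\|u\|^2_{K_s})$.

Finally, $R^{\beta-2}\|u\|^2_{B_R}\leq e(R)$ for $R\geq R_h$. For $R\leq R_h$, we rescale \eqref{hardy} to $B_{R_h}$, with $\sigma=1-\beta/2$, and get $R^{\beta-2}\|u\|^2_{B_R}\leq CM^2e(R_h)$.

$\bullet$ {\em Proof of {\rm(b)}.} Let $\zeta(r)$ be smooth and non-decreasing, equal to $0$ for $r\leq R_1/2$ and to $1$ for $r\geq R_1$. For $R\geq R_1$ we choose
\[m_0=2-r^{-\delta/2}+\frac r{R+r},\qquad m=\zeta m_0,\qquad\psi=\zeta m_0' .\]
Then $\psi\leq\min(m',m/r)$. By \eqref{decay}, if $R_1$ is large,
\[2\psi(\lambda-V)-m\,\partial_rV\geq\zeta\,(\lambda m_0'-Cr^{-1-\delta})\geq\zeta\lambda R(R+r)^{-2}.\]
Uniformly in $R$, $\varphi$ is bounded and $\Delta\varphi=O(r^{-3})$. Applying \eqref{id1} with cutoffs at each scale, we get $\|mh\nabla u\|_Y^2\leq C(\|u\|_Y^2+D)$. Now \eqref{id2} and \eqref{source} give (b).

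$\bullet$ {\em Proof of {\rm(c)}.} Let $K$ be the closure of $B_{R_1}$ minus the balls $B_{r_1/2}(s)$, $s\in\cC$. By (a) and (b), $\|u\|_Y^2\leq C(F+h^2\|u\|_Y^2+\|u\|_K^2)$. This implies \eqref{reduction} for small $h$. \qed

\section{Towards the non-trapping condition.}

In this section we prove $3\Rightarrow2$ in general, and $2\Rightarrow1$ under the assumptions of Theorem~\ref{main}.

\subsection{Coherent states.}

\begin{lemma}\label{sojourn}
Let $\Omega$ be a bounded open set and $J$ an open interval. Assume that $\|1_\Omega R(z;h)1_\Omega\|\leq\Gamma/h$ for $\re z\in J$, $0<|\im z|\leq1$ and small $h$. If a trajectory of energy $\lambda\in J$ lies over $\Omega$ for $t\in[0;T]$, then $T\leq2\Gamma$.
\end{lemma}

\Pf By Kato's theorem on smooth operators (\cite{rs}, Theorems XIII.25 and XIII.30), for all $g\in L^2$,
\[\int_\R\bigl\|1_\Omega e^{-itP/h}1_J(P)g\bigr\|^2dt\leq2\Gamma\|g\|^2 .\]
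Choose $\zeta\in C_0^\infty(\Omega\cap\hat M)$ equal to $1$ near the curve $x([0;T])$. Choose a real $\tilde V\in C_0^\infty(\R^d)$ equal to $V$ near $\supp\zeta$. Let $g_h(t)$ be the evolution under $-h^2\Delta+\tilde V$ of the normalized Gaussian coherent state at $(x(0),\xi(0))$. By Egorov's theorem, $g_h(t)$ is $O(h^\infty)$ in $H^1$ outside any neighbourhood of the curve, uniformly on $[0;T]$.

Hence $(ih\partial_t-P)\zeta g_h=O(h^\infty)$. With $g=\zeta g_h(0)$, Duhamel's formula gives $e^{-itP/h}g=\zeta g_h(t)+O(h^\infty)$. Moreover $(P-\lambda)g=O(h^{1/2})$, so $1_J(P)g=g+o(1)$. The integrand thus tends to $1$ uniformly on $[0;T]$. \qed

\medskip
With $\Omega=B_R$, this proves $3\Rightarrow2$.

\subsection{Regularizable singularities.}

Assume that all attractive singularities are regularizable, and that there is a broken trajectory of energy $\lambda$ which is bounded for $t\geq0$. If it has no collision, uniform escape fails. Otherwise we start it at a point $q$ with $\xi\neq0$. By Lemma~\ref{null}, $q$ is a limit of points $q_n\in p^{-1}(\lambda)$ whose forward trajectories never collide.

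Each direction is related to exactly one direction. So, by Lemmata~\ref{direction} and~\ref{limit}, the curves $x(t;q_n)$ follow the broken trajectory through each collision. They converge to it uniformly on bounded time intervals. Again uniform escape fails, which proves $2\Rightarrow1$ in this case.

\subsection{The planar case.}\label{planar}

Let $d=2$, with arbitrary exponents, and fix $\lambda>0$. Non-trapping and uniform escape each imply that
\begin{equation}\label{weak}
\text{no trajectory of energy $\lambda$ is defined and bounded for all $t\geq0$.}
\end{equation}
Under \eqref{weak}, a forward trajectory either collides or tends to infinity.

A {\em gap} of a non-empty closed set $E\subset\mathbb S^1$ is a component of its complement. We say that $E$ {\em surrounds} $s$ if no gap is longer than $\Theta_s$. Note that $\Theta_s>\pi$. Let $J_s(\omega)$ be the set of $\omega'$ such that $\{\omega,\omega'\}$ surrounds $s$. If $\Theta_s\geq2\pi$, this is the whole circle. Otherwise it is the closed interval centred at $-\omega$ whose end points are the two directions related to $\omega$. In both cases $J_s(\omega)$ is compact and connected, depends continuously on $\omega$, and contains the directions related to $\omega$.

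A {\em net} is a finite non-empty family of links of energy $\lambda$ with the following property. At each singularity $s$ where one of them starts or ends, their directions surround $s$. These singularities are the {\em vertices} of the net.

A {\em chain} is an infinite sequence of links of energy $\lambda$ such that, whenever one ends at $s$ with direction $\omega$, the next leaves $s$ with a direction in $J_s(\omega)$. Every chain contains a net. Indeed, for each singularity visited infinitely often, it suffices to keep the two links of one sufficiently late visit.

\begin{proposition}\label{nonet}
If \eqref{weak} holds, there is no net. Consequently $p$ is non-trapping at $\lambda$.
\end{proposition}

\Pf Under \eqref{weak}, a bounded broken trajectory would have infinitely many collisions and would give a chain. So only the first claim needs a proof.

Suppose that nets exist, and choose one with the largest number of vertices. Let $\cK\subset\R^2$ be the compact set formed by its curves and vertices. We call the other attractive singularities {\em free}, and take $r_0$ so small that the closed discs of radius $r_0$ around them avoid $\cK$. A union of two nets is a net. Hence no chain runs among the free singularities.

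Split $\Sigma=\{(x,\xi)\in p^{-1}(\lambda);\ x\notin\cK\}$ into three sets. The forward trajectory of a point of $\Sigma_1$ meets $\cK$, possibly by colliding with a vertex. That of a point of $\Sigma_0$ tends to infinity without meeting $\cK$. That of a point of $\Sigma_\ast$ collides with a free singularity without meeting $\cK$.

$\bullet$ {\em The sets $\Sigma_0$ and $\Sigma_1$ are open.} This is clear for $\Sigma_0$. Let $q\in\Sigma_1$, and consider the first contact with $\cK$.

Suppose that it occurs in $\hat M$, on some link. The two velocities there have the same length. If they were collinear, the trajectory would be the link or its reverse, which is impossible since $q\in\Sigma$. So the curves cross transversally, and this persists for points near $q$.

Suppose now that the first contact is a collision with a vertex $s$, with polar angle $\phi_0$. By uniqueness in Lemma~\ref{direction}, $\phi_0$ is not a direction of the net. It lies in a gap $]\phi_1;\phi_2[$ of length at most $\Theta_s$, so that $|\phi_i-\phi_0|<\Theta_s$ for $i=1,2$. Near $s$, the corresponding links are graphs $\phi=\phi_i+O(r^\delta)$. Fix a small $R$. A trajectory starting close enough to $q$ enters $B_R(s)$ at the angle $\phi_0+O(R^\delta)$. Either it collides with $s$, or it turns by $\pm\Theta_s+O(R^\delta)$ inside this disc, by Lemma~\ref{limit}. In the latter case it crosses one of the two graphs. In both cases it meets $\cK$.

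$\bullet$ {\em Distribution of $\Sigma_\ast$.} Let $q\in\Sigma_\ast$ collide with $s$ in the direction $\omega$. The {\em successors} of $q$ are the exit points of the outgoing arcs at $s$ with directions in $J_s(\omega)$. They form a non-empty, compact, connected subset of $\Sigma$. For $i=0,1$, set $\Sigma_i^0=\Sigma_i$ and
\[\Sigma_i^{k+1}=\Sigma_i\cup\{q\in\Sigma_\ast;\ \text{all successors of $q$ lie in }\Sigma_i^k\}.\]
By induction, these sets increase with $k$, and $\Sigma_0^k\cap\Sigma_1^k=\emptyset$. Membership in $\Sigma_i^k$ does not change along a piece of trajectory which avoids $\cK$.

The sets are also open, by induction on $k$. Indeed, let $q\in\Sigma_i^{k+1}\cap\Sigma_\ast$, and let $q'$ be close to $q$. If the trajectory of $q'$ collides during its passage near $s$, its successors are close to those of $q$. They lie in $\Sigma_i^k$, so $q'\in\Sigma_i^{k+1}$. If not, it reaches an exit point close to a successor of $q$, by Lemma~\ref{limit}, and $q'\in\Sigma_i^k$.

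Let $\hat\Sigma_i=\bigcup_k\Sigma_i^k$. These are disjoint open sets. Suppose that all successors of some $q\in\Sigma_\ast$ lie in $\hat\Sigma_0\cup\hat\Sigma_1$. By connectedness and compactness they lie in a single $\Sigma_i^k$, so $q\in\hat\Sigma_i$. Thus every point outside $\hat\Sigma_0\cup\hat\Sigma_1$ has a successor outside this union. Iterating would produce a chain among the free singularities. Therefore $\Sigma=\hat\Sigma_0\cup\hat\Sigma_1$.

$\bullet$ {\em Conclusion.} The open set $\{x\in\hat M;\ V(x)<\lambda\}$ has no bounded component. Indeed, trajectories starting over such a component stay over its closure, because they retrace their path on reaching $\{V=\lambda\}$. By Lemma~\ref{null}, this would contradict \eqref{weak}. So the set is connected.

Take a path in it from a distant point to $\cK$, and stop at its first point $y$ in $\cK$. The part of $\Sigma$ over the path, with $y$ removed, is a circle bundle over an interval, hence connected. It meets $\Sigma_0$ over the distant point. It also meets $\Sigma_1$, since each point near $y$ is joined to $y$ by a short trajectory of energy $\lambda$, a geodesic of the Jacobi metric. This contradicts the partition of $\Sigma$ into two open sets. \qed

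\medskip
This proves $2\Rightarrow1$ for $d=2$.

\section{Semiclassical trapping.}

We turn to the implication $1\Rightarrow4$.

\subsection{Main lines of the proof.}

\begin{proposition}\label{quasimode}
Assume that the estimate in property 4 fails for some $I$. Then there are $h_n\to0$, $\lambda_n\to\lambda\in I$ and $u_n$ in the domain of $P(h_n)$ such that
\[u_n=O(1)\quad\text{and}\quad(P(h_n)-\lambda_n)u_n=o(h_n)\quad\text{in }L^2_{\rm loc}(\R^d).\]
The sequence has a semiclassical measure $\mu$ on $T^\ast\hat M$, which is nonzero and carried by $\{|x|\leq R_1\}$.
\end{proposition}

\Pf Suppose that $1_KR(z;h)1_K=O(h^{-1})$ on $L^2$, for $\re z\in I$ and $0<|\im z|\leq1$. By \eqref{reduction}, $R(z;h)1_K$ is then $O(h^{-1})$ from $L^2$ to $Y$. By duality, $1_KR(z;h)$ is $O(h^{-1})$ from $X$ to $L^2$. Using \eqref{reduction} again, we get the estimate in property 4.

So this bound fails. There are $h_n\to0$, $z_n=\lambda_n+i\varepsilon_n$ and $u_n$ with $\|u_n\|_K=1$, such that $f_n=(P(h_n)-z_n)u_n$ is supported in $K$ and $\|f_n\|=o(h_n)$. We may assume that $\lambda_n$ converges. By \eqref{reduction}, $\|u_n\|_Y$ is bounded. Also $|\varepsilon_n|\leq|\varepsilon_n|\,\|u_n\|^2\leq\|f_n\|=o(h_n)$, which gives the equation. Extract a subsequence with a semiclassical measure $\mu$. It is nonzero by Subsection~\ref{calculus}, and it vanishes over $\{|x|>R_1\}$ by Proposition~\ref{apriori}(b). \qed

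\medskip
A trajectory which meets $\supp\mu$ is contained in it, and is therefore bounded. If $p$ is non-trapping at $\lambda$, it follows that
\begin{equation}\label{links}
\supp\mu\text{ is a non-empty union of links.}
\end{equation}
To reach a contradiction, we have to follow $\mu$ through the collisions.

\subsection{Transmission through an attractive singularity.}

We use the notation of Subsection~\ref{flow}. Let $h_n\to0$ and $\lambda_n\to\lambda\in\R$. Let $u_n$ belong to the domain of $P(h_n)$, and assume that
\begin{equation}\label{local}
\|u_n\|_\cO=O(1),\qquad\|(P(h_n)-\lambda_n)u_n\|_\cO=o(h_n)
\end{equation}
on a neighbourhood $\cO$ of the closure of $B_{r_0}$. Assume that $(u_n)$ has a semiclassical measure $\mu$ over $\cO\setminus\{0\}$.

The entry points form a section transversal to the flow. By invariance, $\mu=dt\otimes\sigma_-$ on the union of the arcs which have an entry point, for some measure $\sigma_-$ on the section. The exit points carry a measure $\sigma_+$ in the same way. The arcs which reach $\{r\leq r_0/2\}$ have finite $\sigma_\pm$-measure, since their durations are bounded below. We restrict $\sigma_-$ to the incoming arcs and $\sigma_+$ to the outgoing arcs. Labelling these arcs by their directions, we obtain finite measures $\mu_-$ and $\mu_+$ on $\Sp$.

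Let $\nu$ be the operator on $L^2(\Sp)$ which multiplies the spherical harmonics of degree $\ell$ by
\[\nu_\ell=\beta^{-1}\bigl(\ell+(d-2)/2\bigr).\]

\begin{theorem}\label{transmission}
Under \eqref{local}, we have $\|u_n\|_{B_R}^2\leq CR^{1+\alpha/2}$, uniformly in $n$ large and $R\leq r_0$. Moreover there are a function $c\in L^2(\Sp)$ and a finite measure $\varpi\geq0$ on $\cR$, with marginals $\varpi_-$ and $\varpi_+$, such that
\begin{equation}\label{law}
\mu_-=\varpi_-+|c|^2d\omega,\qquad\mu_+=\varpi_++|e^{-i\pi\nu}c|^2d\omega .
\end{equation}
If $1/\beta=k$ is an integer, $\mu_+$ is the image of $\mu_-$ under $\omega\mapsto(-1)^k\omega$.
\end{theorem}

\Pf $\bullet$ {\em The mass bound.} Let $\chi_2$ be a cutoff near $0$, equal to $1$ on $B_{3r_1}$. By \eqref{id1}, $(P-\lambda_n)\chi_2u_n=O(h_n)$ in $L^2$, hence in $X$. We apply Proposition~\ref{apriori}(a) to $\chi_2u_n$, with $\cC=\cS$. If $N^2$ is the supremum appearing there, then $\|\chi_2u_n\|_Y\leq C(1+N)$, and we get $N^2\leq C(1+N)$. This proves the first claim. It also shows that $e(R)\leq C$ for $(Mh_n)^{1/\beta}\leq R\leq r_1$.

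$\bullet$ {\em Rescaling.} Let $\kappa=(d-2+\beta)/2$. For small $R$ with $\hbar:=h_nR^{-\beta}\leq1$, set $u_{n,R}(y)=R^\kappa u_n(Ry)$. This function is uniformly bounded in $L^2(B_8)$. On $\cA=\{1/8<|y|<8\}$ it satisfies
\begin{equation}\label{scaled}
(-\hbar^2\Delta-Z|y|^{-\alpha}+W_R)\,u_{n,R}=g_R,\qquad\|g_R\|_\cA\leq C\hbar R^{1-\beta/2}.
\end{equation}
Here $W_R=R^\alpha(W(R\,\cdot)-\lambda_n)$ is $O(R^\delta)$ on $\cA$, with all its derivatives.

Fix a real $\psi\in C_0^\infty(\cA)$ equal to $1$ for $1/4\leq|y|\leq4$. For a real symbol $b\in C_0^\infty$ supported over $\{1/2\leq|y|\leq2\}$, let
\[\langle b\rangle_R=\langle\psi u_{n,R}\,,\,b^w_\hbar\,\psi u_{n,R}\rangle .\]
Let $Q_R$ be the operator in \eqref{scaled}, with its potential cut off outside a neighbourhood of $\supp\psi$. The operator $b^w_\hbar[\hbar^2\Delta,\psi]$ is $O(\hbar^\infty)$, because the supports are disjoint. So $b^w_\hbar Q_R\psi u_{n,R}=O(\hbar R^\delta+\hbar^2)$ in $L^2$. Taking the expectations of $b^w_\hbar Q_R$ and of $i\hbar^{-1}[Q_R,b^w_\hbar]$, we obtain
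\begin{equation}\label{rules}
\langle p_0b\rangle_R=O(\hbar+R^\delta),\qquad\langle H_{p_0}b\rangle_R=O(\hbar+R^\delta).
\end{equation}

$\bullet$ {\em An almost monotone flux.} Take an ordered pair $b_\pm$ and $a$ as in Lemma~\ref{test}. Let $\vartheta\in C_0^\infty(]0;+\infty[)$ be non-negative and equal to $1$ near $1$. Set
\[A=\vartheta(r^\alpha|\xi|^2/Z)\,a(\omega,v),\qquad A_1=\vartheta(r^\alpha|\xi|^2/Z)\,r^{-1}|\xi|\,(\cX a)(\omega,v)\leq0.\]
By \eqref{model}, $H_{p_0}A-A_1$ vanishes on $\{p_0=0\}$, where $dp_0\neq0$. So $H_{p_0}A=A_1+p_0A_2$ with $A_2$ smooth.

Let $\chi$ be smooth, radial and non-increasing, equal to $1$ on $B_1$ and to $0$ outside $B_2$. Set $\chi_0=\chi-\chi(2\,\cdot)\geq0$, and define the flux
\[\Phi_{n,R}=\langle-A\,H_{p_0}\chi\rangle_R .\]
The symbol $A$ is invariant under $(x,\xi)\mapsto(tx,t^{-\alpha/2}\xi)$. Returning to the variable $x$, we find that
\begin{equation}\label{flux}
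\Phi_{n,R}=\bigl\langle\psi(\cdot/R)u_n\,,\,\bigl(-A\,H_p[\chi(\cdot/R)]\bigr)^w_{h_n}\psi(\cdot/R)u_n\bigr\rangle .
\end{equation}
In the same way, $\langle-A\,H_{p_0}[\chi(2\,\cdot)]\rangle_R$ is given by the formula \eqref{flux} for $\Phi_{n,R/2}$, except for the choice of the cutoff $\psi$. The two therefore differ by $O(\hbar^\infty)$. We apply \eqref{rules} to $H_{p_0}(\chi_0A)$ and to $p_0\chi_0A_2$, and the sharp G\aa rding inequality to $\chi_0A_1$. This gives
\[\Phi_{n,R}-\Phi_{n,R/2}=\langle\chi_0A_1\rangle_R+O(\hbar+R^\delta)\leq C(h_nR^{-\beta}+R^\delta).\]
Choose an integer power of two $R_n$ with $h_nR_n^{-\beta}\in\,]1/2;1]$. Passing to a subsequence, we assume that $h_nR_n^{-\beta}\to\hbar_0$. Let $T\geq1$ and $R$ small be powers of two. Summing over the dyadic scales between $TR_n$ and $R$, we get for large $n$
\begin{equation}\label{monotone}
\Phi_{n,R}\leq\Phi_{n,TR_n}+C(T^{-\beta}+R^\delta).
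\end{equation}

$\bullet$ {\em The outer limit.} By \eqref{flux}, $\Phi_{n,R}\to-\int A\,H_p[\chi(\cdot/R)]\,d\mu$ as $n\to\infty$. We write this integral with $dt\otimes\sigma_\pm$. The contribution of one arc is $-\int A\,\frac d{dt}\chi(x/R)\,dt$, which is bounded by $2\sup|A|$. As $R\to0$, it vanishes eventually on a passing arc. By Lemma~\ref{direction}, it tends to $b_+(\omega)$ on the outgoing arc of direction $\omega$, and to $-b_-(\omega)$ on the incoming one. By dominated convergence,
\begin{equation}\label{outer}
\lim_{R\to0}\lim_{n\to\infty}\Phi_{n,R}=\int b_+\,d\mu_+-\int b_-\,d\mu_- .
\end{equation}

$\bullet$ {\em The inner limit.} The bounds on $e(TR_n)$ show that $u_{n,R_n}$ is bounded in $H^1_{\rm loc}(\R^d)$. A subsequence converges in $L^2_{\rm loc}$ to some $U\in H^1_{\rm loc}(\R^d)$, which solves
\[(-\hbar_0^2\Delta-Z|y|^{-\alpha})U=0\quad\text{in }\R^d\setminus\{0\}.\]
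The functions $U_T=T^\kappa U(T\,\cdot)$ are the limits of $u_{n,TR_n}$. So they are bounded in $L^2(\cA)$, uniformly in $T$.

Let $\rho(y)=\sqrt Z\,|y|^\beta/\beta$. Separation of variables leads to Bessel's equation of order $\nu_\ell$ in the variable $\rho/\hbar_0$. The second solution gives a function which behaves like $|y|^{2-d-\ell}$, or like $\log|y|$ if $d=2$ and $\ell=0$. This is not in $H^1_{\rm loc}$. Hence
\[U(y)=|y|^{1-d/2}\sum_{\ell\geq0}J_{\nu_\ell}(\rho/\hbar_0)\,Y_\ell(y/|y|),\]
where $Y_\ell$ is a spherical harmonic of degree $\ell$. We use two facts on Bessel functions of order $\nu\geq0$:
\[J_\nu(t)=\sqrt{\frac2{\pi t}}\cos\Bigl(t-\frac{\pi\nu}2-\frac\pi4\Bigr)+O_\nu(t^{-3/2}),\qquad\int_0^LJ_\nu(t)^2\,t\,dt\leq CL .\]
The constant $C$ is independent of $\nu$ and $L$. This follows from Weber's formula
\[\int_0^\infty e^{-t^2/L^2}J_\nu(t)^2\,t\,dt=\tfrac12L^2e^{-L^2/2}I_\nu(L^2/2)\]
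(\cite{wa}, \S13.31) and from $I_\nu(t)\leq I_0(t)\leq Ce^tt^{-1/2}$.

By the first fact, the squared $L^2(\cA)$-norm of the $\ell$-th component of $U_T$ tends to $C_1\|Y_\ell\|^2$ as $T\to\infty$, where $C_1>0$ is independent of $\ell$. Fatou's lemma gives $\sum\|Y_\ell\|^2<\infty$. By the second fact, this squared norm is at most $C\|Y_\ell\|^2$ for all $T\geq1$. We may therefore sum the asymptotics over $\ell$. With $\hbar=\hbar_0T^{-\beta}$, we get
\[U_T=(2\sqrt Z)^{-1/2}|y|^{-\kappa}\sum_\pm e^{\pm i\rho/\hbar}c_\pm(y/|y|)+o(1)\quad\text{in }L^2(\cA),\]
where $c_\pm=C_2\,e^{\mp i(\pi\nu/2+\pi/4)}\sum_\ell Y_\ell$ for some $C_2>0$. In particular $c_+=-ie^{-i\pi\nu}c_-$.

As $T\to\infty$, $U_T$ thus has on $T^\ast\cA$ the semiclassical measure
\[(2\sqrt Z)^{-1}|y|^{-2\kappa}\sum_\pm|c_\pm|^2\,dy\otimes\delta_{\xi=\pm\nabla\rho}.\]
On $\{\xi=\pm\nabla\rho\}$ we have $A=b_\pm$ and $H_{p_0}\chi=\pm2\sqrt Z\,r^{-\alpha/2}\chi'(r)$. Since $2\kappa+\alpha/2=d-1$ and $\int\chi'dr=-1$, we obtain
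\begin{equation}\label{inner}
\lim_{T\to\infty}\lim_{n\to\infty}\Phi_{n,TR_n}=\int b_+|c_+|^2d\omega-\int b_-|c_-|^2d\omega .
\end{equation}

$\bullet$ {\em Conclusion.} The functions $c_\pm$ do not depend on $b_\pm$. By \eqref{monotone}, \eqref{outer} and \eqref{inner},
\[\int b_-\,(d\mu_--|c_-|^2d\omega)-\int b_+\,(d\mu_+-|c_+|^2d\omega)\geq0\]
whenever $b_-(\omega_-)-b_+(\omega_+)\geq0$ on $\cR$. The left-hand side therefore depends only on this function on $\cR$, and it defines a positive linear form on a subspace of $C(\cR)$ which contains the constants. By the Hahn--Banach theorem it extends to a measure $\varpi\geq0$. Taking $b_+=0$ and then $b_-=0$, we get \eqref{law} with $c=c_-$.

If $1/\beta=k$, then $e^{-i\pi\nu_\ell}$ is $(-1)^{k\ell}$ times a fixed phase. So $|c_+(\omega)|=|c_-((-1)^k\omega)|$. As $\cR$ is the graph of $\omega\mapsto(-1)^k\omega$, the last claim follows. \qed

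\begin{lemma}\label{support}
If $\omega\in\supp\mu_-$, the incoming arc of direction $\omega$ lies in $\supp\mu$. If this arc lies in $\supp\mu$ while $\omega\notin\supp\mu_-$, then $\supp\mu$ contains an outgoing arc whose direction is related to $\omega$. Both statements also hold with incoming and outgoing arcs exchanged, and $\mu_+$ in place of $\mu_-$.
\end{lemma}

\Pf The first statement follows from the continuity in Lemma~\ref{direction}. In the second, the entry point belongs to $\supp\sigma_-$, but the nearby incoming arcs have $\sigma_-$-measure zero. So it is a limit of entry points of passing arcs which lie in $\supp\mu$. We apply Lemma~\ref{limit}, and use that $\supp\mu$ is closed and invariant. The other statements follow by time reversal. \qed

\subsection{The non-focusing case.}\label{nonfoc}

Let $\mu$ and $\lambda$ be as in Proposition~\ref{quasimode}. Assume that $p$ is non-trapping and non-focusing at $\lambda$. The second assumption is void if all attractive singularities are regularizable.

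Let $s$ be an attractive singularity which is not regularizable. By \eqref{links} and Lemma~\ref{support}, $\mu_-$ is carried by directions of links, which form a null set. So $c=0$ in \eqref{law}, and $\mu_\pm=\varpi_\pm$. Thus every point of $\supp\mu_-$ is related to a point of $\supp\mu_+$. At a regularizable singularity this holds too, by the last claim of Theorem~\ref{transmission}.

Lemma~\ref{support} now shows that every link in $\supp\mu$ is continued, in a related direction, by another link in $\supp\mu$. Since the durations of the links are bounded below, we obtain a bounded broken trajectory defined for all $t\geq0$. This is a contradiction. We have proved Theorem~\ref{general}, and Theorem~\ref{main} for regularizable singularities.

\subsection{The general case in dimension $2$.}

Let $d=2$, let $\mu$ and $\lambda$ be as in Proposition~\ref{quasimode}, and assume only that $p$ is non-trapping at $\lambda$. For an attractive singularity $s$, let $E_s\subset\mathbb S^1$ be the set of directions of the incoming and outgoing arcs which lie in $\supp\mu$. This set is closed and contains $\supp\mu_\pm$.

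\begin{lemma}\label{surround}
If $E_s$ is not empty, it surrounds $s$.
\end{lemma}

\Pf Suppose that $E_s$ has a gap $G$ longer than $\Theta=\Theta_s$. Then $\pi<\Theta<2\pi$, and $E_s$ lies in an interval shorter than $2\pi-\Theta$. So $E_s$ contains no related pair, and $\varpi=0$ in \eqref{law}.

We view $c$ as a function of the polar angle, and denote by $c^\flat$ the sum of its negative Fourier modes. Let $\tilde c=e^{-i\pi\nu}c$. Since $\nu_\ell=\ell/\beta$, we have
\[\tilde c-c(\cdot-\Theta)=c^\flat(\cdot+\Theta)-c^\flat(\cdot-\Theta).\]
Both $c$ and $\tilde c$ vanish on $G$. So the left-hand side vanishes on $G\cap(G+\Theta)$, which is open and not empty. The right-hand side has only negative modes. By the theorem of F. and M. Riesz (\cite{ru}, Theorem 17.18), such an $L^2$ function cannot vanish on a set of positive measure unless it is zero. Hence $\tilde c=c(\cdot-\Theta)$.

The supports of $c$ and $\tilde c$ both lie in $E_s$, which contains no related pair. So $c=0$ and $\mu_\pm=0$. But then Lemma~\ref{support}, applied to any point of $E_s$, produces a related pair in $E_s$. This is a contradiction. \qed

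\medskip
Each non-empty $E_s$ has a finite subset which still surrounds $s$. It suffices to take a $\frac12$-dense finite subset, together with the end points of the gaps of length at least $1$. By \eqref{links}, each chosen direction belongs to a link in $\supp\mu$. If this link has its other end at $s'$, then $E_{s'}$ is not empty either. So the chosen links form a net, contrary to Proposition~\ref{nonet}. The proof of Theorem~\ref{main} is complete.

\section{On the scope of the results.}

\Pfof{Corollary~\ref{homog}} If the two conditions hold, we apply Theorem~\ref{main} with $\cC=\cS\cup\{0\}$. Conversely, the homogeneous estimate implies property 3, hence non-trapping. It also gives $\|1_{B_R}R(z;h)1_{B_R}\|\leq CR/h$, with $C$ independent of $R$.

Suppose that $0\notin\cS$ and $V(0)\in I_0$. By Lemma~\ref{sojourn}, a trajectory of energy $V(0)$ stays over $B_R$ for a time at most $2CR$. But the trajectory starting at $(x,\xi)=(0,0)$ satisfies $x(t)=O(t^2)$. It stays there for a time at least $cR^{1/2}$, which is a contradiction for small $R$. \qed

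\begin{remark}\label{optimal}
An outgoing arc at $s$ spends a time at least $cR^{1+\alpha_s/2}$ over $B_R(s)$. By Lemma~\ref{sojourn}, property 4 is false for every larger exponent in the norm of $Y$ at $s$.
\end{remark}

Two attractive Coulomb centres always produce trapping (cf. \cite{cjk}). The next example shows that weaker singularities need not do so, even when they are joined by a link.

\begin{example}
Let $d\geq2$ and $0<\alpha<1$. Let $\chi$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ on $[1;+\infty[$. Set $V_0(r)=-r^{-\alpha}\chi(r)$ and $V(x)=V_0(|x-s_1|)+V_0(|x-s_2|)$. If $|s_1-s_2|$ is large, property 4 holds for $I_0=\,]\alpha^{-1}\sup|\chi'|\,;+\infty[$ and $\cC=\cS$.
\end{example}

\Pf For $\lambda\in I_0$, the function $g=r^2(\lambda-V_0)$ satisfies $2\beta\leq rg'/g\leq2$. In the field of one centre, a trajectory with angular momentum $L>0$ sweeps the polar angle
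\[2\int_{\{g>L^2\}}\frac{L\,dr}{r\sqrt{g-L^2}}=2\int_{L^2}^\infty\frac g{rg'}\,\frac{L\,dg}{g\sqrt{g-L^2}}\ \in\ [\pi;\Theta].\]
So it is deflected by at most $\Theta-\pi<\pi$, and the same holds for broken trajectories. If the centres are far apart, no broken trajectory can go from one ball $B_1(s_i)$ to the other and back. Hence $p$ is non-trapping. The only links run along the segment $[s_1;s_2]$, so $p$ is non-focusing. Theorem~\ref{general} applies. \qed

\begin{remark}
For $d\geq3$ and exponents which are not regularizable, we do not know whether uniform escape implies the resolvent estimate. Two difficulties remain. First, a broken trajectory need not be a limit of trajectories over long times; the analogous question for cones is raised in \cite{bw}. Second, links whose directions form a set of positive measure might trap the diffracted part in \eqref{law}. Subsection~\ref{nonfoc} excludes the latter whenever there is no nonzero $c$ such that $c$ and $e^{-i\pi\nu}c$ both vanish outside the set of directions of links.
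\end{remark}

\end{document}
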